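# A short proof that the Gauss–Bonnet–Chern center of mass is well defined

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzlich proved that an asymptotically flat manifold satisfying the Regge–Teitelboim conditions has a Gauss–Bonnet–Chern center of mass, independent of the chart up to Euclidean isometries. We give a short, self-contained proof. An exact identity in flat space turns the defining integral into a flux of the Lovelock tensor, and existence and invariance then follow from the divergence theorem. The proof treats the mass and the center together. It needs decay of two derivatives of the metric instead of three.

## 1. Statement and context

### Definitions

Fix integers $k\ge1$ and $n>2k$, and a real number $\tau>\frac{n-2k}{k+1}$. Let $(M^n,g)$ be a complete Riemannian manifold. A *chart at infinity* is a diffeomorphism $x$ from the complement of a compact set onto the complement of a ball in $\mathbb R^n$, with $|x|\to\infty$ at the infinity of $M$. The coefficients $g_{ij}$ are assumed locally $C^3$. Put $e_{ij}=g_{ij}-\delta_{ij}$. We call $x$ an *RT chart* (for Regge–Teitelboim) if
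$$
\partial^m e=O(|x|^{-\tau-m}),\qquad \partial^m\big(e(x)-e(-x)\big)=O(|x|^{-\tau-m-1})\qquad(m=0,1,2).\tag{1}
$$
These conditions persist when $\tau$ is lowered. So two charts can always be given the same order, and we may assume $\tau\neq1$.

Our sign convention is $\mathrm{Scal}=R_{ij}{}^{ij}$. Using generalized Kronecker symbols, set
$$
\begin{aligned}
L&=2^{-k}\,\delta^{a_1\dots a_{2k}}_{b_1\dots b_{2k}}\,R_{a_1a_2}{}^{b_1b_2}\cdots R_{a_{2k-1}a_{2k}}{}^{b_{2k-1}b_{2k}},\\
T^i{}_j&=2^{-k}\,\delta^{i\,a_1\dots a_{2k}}_{j\,b_1\dots b_{2k}}\,R_{a_1a_2}{}^{b_1b_2}\cdots R_{a_{2k-1}a_{2k}}{}^{b_{2k-1}b_{2k}},\\
P^{ij}{}_{ls}&=2^{-k}\,\delta^{ij\,a_3\dots a_{2k}}_{ls\,b_3\dots b_{2k}}\,R_{a_3a_4}{}^{b_3b_4}\cdots R_{a_{2k-1}a_{2k}}{}^{b_{2k-1}b_{2k}}.
\end{aligned}
$$
Thus $L$ is the $k$-th Gauss–Bonnet–Chern curvature and $T$ is the Lovelock tensor [Lo]. They satisfy the classical identities
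$$
\begin{gathered}
L=P^{ijls}R_{ijls},\qquad T^i{}_i=(n-2k)L,\\
T^{ij}=T^{ji},\qquad P^{ijls}=-P^{jils}=P^{lsij},\\
\nabla_iT^{ij}=0,\qquad \nabla_iP^{ijls}=0.
\end{gathered}\tag{2}
$$
The first line follows from the definitions, and the second from $R_{ijls}=-R_{jils}=R_{lsij}$. For the third, the Kronecker symbol antisymmetrizes each factor $\nabla_iR_{aa'}{}^{bb'}$ in $i,a,a'$, which gives zero by the second Bianchi identity.

For an affine function $V$ on $\mathbb R^n$, define
$$
U^i=P^{ijls}\,(V\partial_se_{jl}-e_{jl}\,\partial_sV),\qquad
\mu_x(V)=\lim_{r\to\infty}\int_{|x|=r}U^i\nu_i\,d\sigma,\tag{3}
$$
where the outer normal $\nu$ and the measure $d\sigma$ are Euclidean. The *Gauss–Bonnet–Chern mass* $m_k$ is a nonzero dimensional constant times $\mu_x(1)$. If $m_k\ne0$, the *center of mass* is
$$
C_x=\frac{\big(\mu_x(x^1),\dots,\mu_x(x^n)\big)}{\mu_x(1)} .
$$

A *conformal field with factor $V$* is a polynomial vector field $X$ of degree at most $2$ with $\partial_iX^j+\partial_jX^i=2V\delta_{ij}$. Every affine $V$ has one, namely
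$$
X^j=Vx^j-\tfrac12|x|^2\,\partial_jV .
$$
Finally, for any vector field $Z$ near infinity, define the Lovelock flux
$$
F^x_r(Z)=\int_{|x|=r}T(Z,\nu_g)\,d\sigma_g=\int_{|x|=r}\sqrt{\det g}\;T^i{}_jZ^j\,\nu_i\,d\sigma .
$$
Here $\nu_g$ and $d\sigma_g$ refer to $g$. The first expression shows that $F_r^x(Z)$ depends on the chart only through the hypersurface $\{|x|=r\}\subset M$.

### The theorem

**Theorem.** *Suppose $(M,g)$ has an RT chart in which $|x|L$ is integrable near infinity. Then the following hold for all RT charts $x,y$ and all affine functions $V$.*

**(a)** *The limit $\mu_x(V)$ exists.*

**(b)** *Let $\Phi=y\circ x^{-1}$. The limits*
$$
Q=\lim_{|x|\to\infty}D\Phi(x)\in O(n),\qquad a=\lim_{|x|\to\infty}\tfrac12\big(\Phi(x)+\Phi(-x)\big)
$$
*exist, and the isometry $Ax=Qx+a$ satisfies $\mu_y(V)=\mu_x(V\circ A)$. In particular $m_k$ is independent of the chart, and if $m_k\neq0$ then $C_y=A(C_x)$.*

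**(c)** *If $X$ is a conformal field with factor $V$ in the chart $x$, then*
$$
2(n-2k)\,\mu_x(V)=\lim_{r\to\infty}F_r^x(X).
$$

### Previous results

For $k=1$ the center of mass is due to Regge–Teitelboim [RT] and Beig–Ó Murchadha [BO]; see [CM] for a recent survey. The masses $m_k$ are due to Ge–Wang–Wu [GWW] and Li–Nguyen [LN]. The existence and invariance of the center for general $k$ is the main theorem of Herzlich [H2, Theorem 4.4], who assumes (1) for $m\le3$. To my knowledge, his is the only previous proof for $k\geq2$.

That proof follows the scheme of Bartnik [Ba], Chruściel [Ch] and Michel [Mi]. It subtracts the integrands (3) of two charts and shows that the leading part of the difference is an exact form. This uses the calculus of double forms, commutation rules between Bianchi maps and exterior derivatives, and a cancellation computed once for the mass and again for the center. It also quotes the rigidity theorem for charts at infinity and sketches a parity version of it.

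Two differences of notation should be noted.

* The integrand in [H2] is the Hodge dual of the product of double forms $(V\widetilde{\mathcal D}e-\widetilde{\mathcal D}V\cdot e)\cdot R^{k-1}\cdot b^{n-2k}$. Here $b$ is the Euclidean metric and $\widetilde{\mathcal D}$ is minus the exterior derivative in the second slot. The first factor is $V\partial_se_{jl}-e_{jl}\partial_sV$, antisymmetrized in $l,s$. Multiplying by $b^{n-2k}$ and dualizing is, up to a nonzero constant, contraction with the Kronecker symbol. So the integrand is a constant multiple of $U$, with indices raised by $\delta$ instead of $g$. Our proof applies verbatim to either convention.
* In [H2] the moments are divided by $(m_k)^k$. This gives $\lambda C_x$, where $\lambda$ depends only on $n,k,m_k$. By (b), $\lambda C_y=Q(\lambda C_x)+\lambda a$, so that point is also well defined up to a Euclidean isometry. We take $\lambda=1$ so that the isometry is $A$ itself.

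### What is new

The main contribution is the proof. We prove (c) first and deduce invariance from it. Since $T$ is a tensor, a change of chart changes only the hypersurface and the vector field in its flux. We never compare the integrands (3) of two charts, so there is no cancellation to compute. The whole argument rests on three one-line divergence identities, (6), (7) and (11), and an elementary lemma on transition maps. No result on masses or on charts at infinity is quoted.

The proof also gives somewhat more than [H2]:

* No decay or parity of third derivatives is needed.
* The translation part of $A$ is identified, even when $\tau<1$ and $\Phi(x)-Qx$ is unbounded.
* Part (c) proves [H2, Theorem 5.2], whose proof is left to the reader there.

Curvature formulas like (c) are not new. For $k=1$ they go back to Ashtekar–Hansen [AH] for the mass, and to Schoen and Huang [Hu], who took the flux as an intrinsic definition of the center. Direct proofs were given by Miao–Tam [MT] and Herzlich [H1], and by Wang–Wu [WW] for $m_k$. From [H1, WW] I take the idea of filling in the end and comparing two fields with nearly equal divergence. Here it is applied to the linearized curvature, for which the two divergences are exactly proportional.

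## 2. Decay and parity

For integers $d$ and $j\ge0$, write $f\in[d,j]$ if
$$
f(x)=O(|x|^{d-j\tau})\qquad\text{and}\qquad f(x)-(-1)^df(-x)=O(|x|^{d-j\tau-1}).
$$
For tensors this is meant componentwise. The following rules are immediate.

* Each $[d,j]$ is a vector space containing $[d,j+1]$.
* $[d,j]\cdot[d',j']\subset[d+d',j+j']$.
* Polynomials of degree at most $d$ lie in $[d,0]$.
* If $u\in[0,1]$ and $G$ is smooth near $0$, then $G(u)-G(0)\in[0,1]$.

Condition (1) says that $\partial^me\in[-m,1]$ for $m\le2$. Hence
$$
g^{ij}-\delta^{ij}\in[0,1],\quad \sqrt{\det g}-1\in[0,1],\quad \Gamma\in[-1,1],\quad R\in[-2,1],\quad T\in[-2k,k].\tag{4}
$$

Put $\varepsilon=(k+1)\tau+2k-n$, which is positive by hypothesis. Call a vector field $W$ *negligible* if $W\in[2-2k,\,k+1]$. In that case $W(x)-W(-x)=O(|x|^{1-n-\varepsilon})$. Since $\nu$ is odd,
$$
\int_{|x|=r}W\cdot\nu\,d\sigma=\frac12\int_{|x|=r}\big(W(x)-W(-x)\big)\cdot\nu\,d\sigma=O(r^{-\varepsilon}).\tag{5}
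$$

## 3. The defining integral is a Lovelock flux

**Lemma 1.** *In an RT chart $x$, let $X$ be a conformal field with factor $V$. Then*
$$
F^x_r(X)=2(n-2k)\int_{|x|=r}U^i\nu_i\,d\sigma+O(r^{-\varepsilon}).
$$

*Proof.* Multiply $e$ by a fixed cutoff function, so that it is defined on all of $\mathbb R^n$ and unchanged near infinity. Its linearized curvature is
$$
\mathring R_{ijls}=\tfrac12\,\partial_i(\partial_se_{jl}-\partial_le_{js})-\tfrac12\,\partial_j(\partial_se_{il}-\partial_le_{is}).
$$
Define $\mathring L,\mathring T,\mathring P,\mathring U$ as before, with $\mathring R$ in place of $R$ and with indices raised by $\delta$. We have $\mathring R_{ijls}=-\mathring R_{jils}=\mathring R_{lsij}$ and $\partial_{[m}\mathring R_{ij]ls}=0$. So (2) holds for the ringed tensors, with $\partial$ in place of $\nabla$. As $V$ is affine, we obtain
$$
\partial_i\mathring U^i=V\mathring P^{ijls}\partial_i\partial_se_{jl}+\mathring P^{ijls}\big(\partial_iV\,\partial_se_{jl}-\partial_sV\,\partial_ie_{jl}\big)=\tfrac12V\mathring L,\tag{6}
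$$
$$
\partial_i\big(\mathring T^{i}{}_jX^j\big)=\mathring T^{i}{}_j\,\partial_iX^j=(n-2k)\,V\mathring L.\tag{7}
$$
In (6), the first term is $\frac12V\mathring P^{ijls}\mathring R_{ijls}$ by the antisymmetries of $\mathring P$. The second vanishes, because the exchange $i\leftrightarrow s$, $j\leftrightarrow l$ fixes $\mathring P^{ijls}$ and changes the sign of the bracket. Integrating (6) and (7) over the ball of radius $r$ gives the exact identity
$$
\int_{|x|=r}\mathring T^i{}_jX^j\nu_i\,d\sigma=2(n-2k)\int_{|x|=r}\mathring U^i\nu_i\,d\sigma .\tag{8}
$$

Near infinity, the coordinate formula for the curvature reads
$$
R_{ijls}-\mathring R_{ijls}=g_{pq}\big(\Gamma^p_{is}\Gamma^q_{jl}-\Gamma^p_{il}\Gamma^q_{js}\big)\in[-2,2].
$$
By (4) and the product rule,
$$
P-\mathring P\in[2-2k,\,k],\qquad \sqrt{\det g}\;T-\mathring T\in[-2k,\,k+1].
$$
This is so whether indices are raised by $g$ or by $\delta$. Also $V\partial e-e\,\partial V\in[0,1]$ and $X\in[2,0]$. Therefore $U-\mathring U$ and $\sqrt{\det g}\,TX-\mathring TX$ are negligible. The lemma follows from (8) and (5). ∎

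The same estimates show that the Euclidean normal and measure may be used in $F^x_r(X)$, as in [H2, Theorem 5.2].

## 4. Transition maps

**Lemma 2.** *Let $x,y$ be RT charts and $\Phi=y\circ x^{-1}$. There are $Q\in O(n)$ and $a\in\mathbb R^n$ such that*
$$
\Phi(x)=Qx+a+\xi(x),\qquad \xi\in[1,1],\qquad D\xi\in[0,1].
$$
*In particular $|y|/|x|\to1$, $D\Phi\to Q$ and $\Phi(x)+\Phi(-x)\to2a$.*

The decay statement is the classical rigidity theorem of [Ba, Ch], and a form of the parity statement is sketched in [H2, Theorem 1.5]. We prove both.

*Proof.* We use the following fact repeatedly.

> (I) If $Du=O(|x|^{s-1})$ near infinity and $s\ne0$, then $u=c+O(|x|^s)$ for some constant $c$.

To see this, integrate along rays. When $s<0$, the limits along different rays agree, because $u$ oscillates by $O(r^s)$ on the sphere of radius $r$.

*Decay.* The metric tends to $\delta$ in both charts, so $D\Phi$ and $D(\Phi^{-1})$ are bounded near infinity. By (I), $|\Phi(x)|$ is comparable to $|x|$. Let $\Gamma'$ denote the Christoffel symbols in the chart $y$. Their transformation law is
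$$
\partial_i\partial_j\Phi^p=\Gamma^l_{ij}\,\partial_l\Phi^p-(\Gamma'^{\,p}_{qm}\circ\Phi)\,\partial_i\Phi^q\,\partial_j\Phi^m .\tag{9}
$$
Hence $D^2\Phi=O(|x|^{-\tau-1})$. Since $\tau\neq1$, two applications of (I) give
$$
D\Phi=Q+O(|x|^{-\tau}),\qquad \Phi=Qx+c+O(|x|^{1-\tau}).
$$
The matrix $Q$ is orthogonal, again because the metric tends to $\delta$ in both charts.

*Parity.* Put $w(x)=\Phi(x)+\Phi(-x)$ and $N=1+|w|+|x|\,|Dw|$. So far we know that $w=o(|x|)$ and that $Dw(x)=D\Phi(x)-D\Phi(-x)\to0$. We claim that
$$
D^2w=O\big(|x|^{-\tau-2}N\big).\tag{10}
$$
Add the equations (9) at $x$ and at $-x$. The left side is $D^2w(x)$. On the right, replacing $D\Phi(-x)$ by $D\Phi(x)$ costs $O(|x|^{-\tau-1}|Dw|)$. What remains is controlled by
$$
\Gamma(x)+\Gamma(-x)=O(|x|^{-\tau-2})
$$
and, writing $y=\Phi(x)$ so that $\Phi(-x)=-y+w$, by
$$
\big[\Gamma'(y)+\Gamma'(-y)\big]+\big[\Gamma'(-y+w)-\Gamma'(-y)\big]=O\big(|x|^{-\tau-2}(1+|w|)\big).
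$$
The last estimate uses (4) for the first bracket. For the second it uses the mean value theorem, with $\partial\Gamma'=O(|y|^{-\tau-2})$ and $w=o(|y|)$. This proves (10).

Suppose $N=O(|x|^s)$ with $0\le s\le1$, as is true for $s=1$. Then (10), (I) and $Dw\to0$ give $Dw=O(|x|^{s-\tau-1})$. By (I) again, $N=O(1)$ if $s<\tau$, and $N=O(|x|^{s-\tau/2})$ otherwise. After finitely many steps we reach $N=O(1)$. One more step, with $s=0$, gives a vector $a$ such that
$$
Dw=O(|x|^{-\tau-1}),\qquad w=2a+O(|x|^{-\tau}).
$$
These are the required parity estimates for $\xi=\Phi-Qx-a$ and for $D\xi$.

Finally, $\xi=c-a+O(|x|^{1-\tau})$. If $\tau<1$, the constant is absorbed in the error. If $\tau>1$, then $w\to2c$, so $c=a$. In both cases $\xi=O(|x|^{1-\tau})$. ∎

Since $|y|/|x|\to1$, the integrability hypothesis of the Theorem holds in every RT chart.

## 5. The flux converges, whichever spheres are used

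**Lemma 3.** *Assume $|x|L$ is integrable near infinity. Let $x,y$ be RT charts, and let $X$ be a conformal field in the chart $x$. Then $F_r^x(X)$ and $F^y_r(X)$ converge to the same finite limit as $r\to\infty$.*

*Proof.* Work in the chart $x$, and let $V$ be the factor of $X$. Since $\mathcal L_X\delta=2V\delta$, we have $\mathcal L_Xg=2Vg+(\mathcal L_Xe-2Ve)$, and the bracket lies in $[1,1]$. By (2) and (4),
$$
f:=\sqrt{\det g}\,\operatorname{div}_g(TX)=\tfrac12\sqrt{\det g}\;T^{ij}(\mathcal L_Xg)_{ij}=(n-2k)\,VL\sqrt{\det g}+h,\tag{11}
$$
with $h\in[1-2k,\,k+1]$. The even and odd parts of $h$ therefore satisfy
$$
h^{\rm even}=O(|x|^{-n-\varepsilon}),\qquad h^{\rm odd}=O(|x|^{1-n-\varepsilon}).
$$
In particular $f-h^{\rm odd}$ is integrable near infinity.

Fix a large $r_0$ and let $\Omega_r=\{x:\ |x|\ge r_0,\ |\Phi(x)|\le r\}$. For large $r$, the divergence theorem gives
$$
F^y_r(X)=F^x_{r_0}(X)+\int_{\Omega_r}(f-h^{\rm odd})\,dx+\int_{\Omega_r}h^{\rm odd}\,dx .
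$$
The integral of $h^{\rm odd}$ over the symmetric set $\Omega_r\cap(-\Omega_r)$ is zero. At the remaining points of $\Omega_r$, Lemma 2 gives a constant $B$ such that
$$
|\Phi(x)|\le r<|\Phi(-x)|\le|\Phi(x)|+B .
$$
These points lie in the shell $\{r-B<|y|\le r\}$. The shell has volume $O(r^{n-1})$, and on it $h^{\rm odd}=O(r^{1-n-\varepsilon})$. So the last integral is $O(r^{-\varepsilon})$, and
$$
\lim_{r\to\infty}F^y_r(X)=F^x_{r_0}(X)+\int_{|x|\ge r_0}(f-h^{\rm odd})\,dx .
$$
The right side does not involve $y$, and the argument includes the case $y=x$. ∎

## 6. Proof of the Theorem

Parts (a) and (c) follow at once from Lemmas 1 and 3.

For (b), take $Q,a,\xi$ from Lemma 2. Let $Y$ be a conformal field with factor $V$ in the chart $y$. Then $X(x)=Q^{-1}Y(Ax)$ is a conformal field with factor $V\circ A$ in the chart $x$. The components of $Y$ in the chart $x$ are
$$
(Q+D\xi)^{-1}\,Y(Ax+\xi).
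$$
Here $(Q+D\xi)^{-1}-Q^{-1}\in[0,1]$. Also $Y(Ax+\xi)-Y(Ax)\in[2,1]$, because $Y$ has degree at most $2$ and $\xi\in[1,1]$. Thus $Y-X\in[2,1]$ in the chart $x$, and $\sqrt{\det g}\;T(Y-X)$ is negligible. Consequently
$$
2(n-2k)\,\mu_y(V)=\lim F^y_r(Y)=\lim F^x_r(Y)=\lim F^x_r(X)=2(n-2k)\,\mu_x(V\circ A).\tag{12}
$$
The first and last equalities are (c). The second is Lemma 3 with the two charts exchanged, and the third is (5).

Taking $V=1$ shows that $m_k$ is independent of the chart. If $m_k\ne0$, linearity gives $\mu_x(V)=\mu_x(1)\,V(C_x)$, and likewise for $y$. So (12) says that $V(C_y)=V(A(C_x))$ for every affine $V$. Hence $C_y=A(C_x)$. ∎

**Remark (a weaker integrability hypothesis).** It suffices to assume that $L$ and $|x|L^{\rm odd}$ are integrable in each chart considered. Then $f^{\rm even}$ and $f^{\rm odd}/|x|$ in (11) are integrable. Run the proof of Lemma 3 with $f^{\rm odd}$ in place of $h^{\rm odd}$. For $y=x$ the last integral vanishes, which proves (a) and (c). In general it is bounded by
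$$
\eta(r)=\int_{r-B<|y|\le r}|f^{\rm odd}|\,dx .
$$
Fubini's theorem gives $\int^\infty\eta(r)\,dr/r<\infty$, so $\eta\to0$ along some sequence of radii tending to infinity. The conclusion of Lemma 3 holds along that sequence. This is enough for (12), since the limits at both ends of (12) exist.
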